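# Strategyproof and Ordinally Efficient Assignment with Bounded Quota Adjustments

Claude

*Autonomous unpublished manuscript*

**Abstract.** No random assignment mechanism is strategyproof, is ordinally efficient, and treats equals equally (Bogomolnaia and Moulin 2001). We show that the three properties become compatible, exactly and at every preference profile, once quotas may be adjusted by an amount that does not depend on the number of students. With $m$ schools and ordinary capacities, $O(m)$ seats per school suffice. The same holds under arbitrary distributional constraints on a fixed number of student types. The mechanism runs in polynomial time and places, in expectation, at least as many students as the fractional optimum. Its envy, summed over all students, stays bounded as the market grows.

We also prove that adjustments of $\Omega(m)$ seats are necessary, even with a single type.

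## 1. Introduction

A designer who allocates school seats by lottery would like three guarantees. Reporting preferences truthfully should be optimal (strategyproofness). Identical students should receive identical lotteries (equal treatment of equals). No reallocation of probability shares should help some students without hurting others (ordinal efficiency). Random serial dictatorship (RSD) lacks the third property, and the probabilistic serial (PS) mechanism lacks the first. Bogomolnaia and Moulin (2001) proved that every mechanism lacks one of them.

Ashlagi, Saberi and Shameli (2020) extended both mechanisms to distributional constraints, which set lower and upper quotas on groups of student types at each school. They allow the quotas to move by an amount independent of the number of students. The old trade-off nevertheless remains. Their serial dictatorship, run in random order, is efficient only ex post, and their version of PS can be manipulated. They also show that, with exact quotas, even weak strategyproofness is incompatible with ordinal efficiency and within-type envy-freeness.

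This paper asks whether a designer who accepts such adjustments still has to choose. She does not, and we determine the order of the adjustment she needs.

Our main result (Theorem 1) is a polynomial-time mechanism that is strategyproof, treats equals equally, and is ordinally efficient with respect to adjusted quotas. With $m$ schools and a set $T$ of types, each quota moves by at most $40\kappa m|T|$. Here $\kappa=1$ for laminar constraints, which include ordinary capacities, and in general $\kappa$ depends only on $|T|$. The mechanism also meets the size benchmark of Ashlagi et al., and the envy of all students of a type adds up to at most $4\kappa m^2$. These bounds involve neither the number of students nor the size of the quotas, and they require no assumption on the preference profile.

Our second result (Theorem 2) is that adjustments of more than $m/16-3$ seats are unavoidable, already with one type and ordinary capacities. For any fixed number of types, the adjustment that removes the Bogomolnaia–Moulin impossibility is therefore $\Theta(m)$.

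The mechanism gives each student a random budget and lets her shop at prices computed without her report. This makes it strategyproof. The difficulty is that different students face different prices. If two students see two schools priced in opposite orders, they may gain from trading, and ordinal efficiency fails however small the price differences are. We prevent this by letting schools lend one another a bounded number of seats. One school can be priced above another only after it has borrowed all it may from that school, and changing one or two reports cannot reverse such a loan. Thus no two students see opposite orders, and the sum of their price vectors certifies efficiency.

The guarantee has three limitations. It is useful when schools have many seats relative to $m$, which Theorem 2 shows to be inherent. Envy is bounded but need not be zero. For non-laminar constraints, types are served in a fixed order and our bound on $\kappa$ is exponential in a polynomial of $|T|$.

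### 1.1. Related work

Martini (2016) showed that strategyproofness and equal treatment already force waste, and Basteck and Ehlers (2026) proved lower bounds of a fraction of one object on this waste. Csáji and Pejó (2026) construct strategyproof mechanisms that dominate RSD, although these remain subject to the impossibility.

Most positive results concern large markets and weaken either incentives or efficiency. RSD and PS are asymptotically equivalent (Che and Kojima 2010, Liu and Pycia 2016). Under PS, truth-telling is optimal for a fixed utility function once supplies are large enough (Kojima and Manea 2010), and Nguyen (2026) studies this question under aggregate constraints. Azevedo and Budish (2019) and Echenique, Erlanson and Vakarova (2026) obtain approximate incentive compatibility. Hashimoto (2018) obtains exact incentives with approximate efficiency. Closest to us, Nguyen, Teytelboym and Vardi (2025) introduce competitive equilibrium from random incomes. Their large-market mechanism is asymptotically efficient, and truth-telling is dominant in it with high probability. We know of no earlier mechanism that has all three properties exactly with adjustments independent of the number of students.

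Several of our ingredients are borrowed. Small capacity changes are used to escape other impossibilities by Budish (2011) and Nguyen and Vohra (2018). Random budgets as a route to ordinal efficiency come from Nguyen et al. (2025), and prices on constraints from Echenique, Miralles and Zhang (2021). Prices computed from the other agents' reports appear in Kovalenkov (2002); see also Córdoba and Hammond (1998). Lemma 3 follows the proximity method of Cook et al. (1986) and Hochbaum and Shanthikumar (1990). The new ingredients are the seat loans, the bound on the aggregate effect of individual prices (Lemma 4), and the lower bound.

## 2. Model

We use the model of Ashlagi et al. (2020). There are $n$ **students** and a set of **schools** $M=\{1,\dots,m\}\cup\{\phi\}$, where $\phi$ is the outside option and the other schools are **regular**. Student $i$ has a public **type** $t_i\in T$ and a private strict ranking $\succ_i$ of $M$ in which $\phi$ is last. There are $C_t\ge1$ students of type $t$.

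An **assignment** $x$ gives each student a lottery $x_i$ over $M$. It is an **allocation** if all the lotteries are deterministic. Student $i$ **holds** $s$ if $x_{i,s}>0$. A **cell** is a pair $(t,s)\in T\times M$, and the **totals** of $x$ are $X_{t,s}=\sum_{i:t_i=t}x_{i,s}$. For a vector indexed by schools and a set $S$ of schools, we write $x_i(S)$ for the sum over $S$.

A **constraint** is a pair $r=(R,s)$ with $R\subseteq T$. For $y\in\mathbb R^{T\times M}$, put $y(r)=\sum_{t\in R}y_{t,s}$. We are given a set $\mathcal R$ of constraints at regular schools, with rational **quotas** $\underline q_r\le\bar q_r$. Either quota may be absent, that is, infinite. For $\Delta\in\mathbb R^{\mathcal R}$, an assignment is **feasible** for $\mathbf q+\Delta$ if
$$\underline q_r+\Delta_r\le X(r)\le\bar q_r+\Delta_r\qquad\text{for all }r\in\mathcal R .$$
The constraints are **laminar** if, at each school, any two of the sets $R$ are nested or disjoint. In a **classical** problem there is one type, and each regular school has only an upper quota, called its capacity.

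We assume that some assignment is feasible for $\mathbf q$. Let OPT be the largest expected number of students that such an assignment places in regular schools. An assignment is **allocative efficient** if it places at least OPT in expectation.

A **top set** of a ranking consists of its first $k$ schools, for some $k$. A lottery **dominates** another for student $i$ if it gives each of her top sets at least as much probability. An assignment $x$ is **ordinally efficient** for $\mathbf q+\Delta$ if it is feasible for these quotas and no other feasible $x'$ has $x'_i$ dominating $x_i$ for every $i$. The **envy** of student $i$ is the maximum of $x_j(S)-x_i(S)$ over her top sets $S$ and all students $j$ of her type, herself included.

A **mechanism** maps reported rankings to assignments. It is **strategyproof** if, whatever the others report, a student's lottery under truth-telling dominates her lottery under any other report. It is **anonymous** if permuting reports within a type permutes the lotteries in the same way. Anonymity implies **equal treatment of equals**: students with the same type and report receive the same lottery.

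**Definition 1.** A mechanism is **$\delta$-efficient** if, at every profile, its assignment is ordinally efficient for $\mathbf q+\Delta$ for some $\Delta$ with $\|\Delta\|_\infty\le\delta$.

## 3. Leave-One-Out Markets with Seat Loans

The mechanism partitions the types into ordered **tiers** and serves one tier in each round.

- If the constraints are laminar, any partition may be used, including a single tier, and we set $\kappa=1$.
- Otherwise each tier is a single type, and we set $\kappa=(2|T|)^{3|T|^2}$.

Let $\delta_0=20\kappa m|T|$. During a round, types in earlier tiers are *served*, those in the current tier are *active*, and the rest are *waiting*. We add to $\mathcal R$ an auxiliary constraint $r_\phi=(T,\phi)$ with upper quota $n-\mathrm{OPT}$ and no lower quota. It is internal to the algorithm and plays no part in the definition of ordinal efficiency.

The algorithm maintains shifts $\Delta$, a **plan** $\hat y\in\mathbb R^{T\times M}$, and a nonempty set of **open** schools for each type. Some constraints are **frozen** at their upper or lower quota. Closing and freezing are permanent. The following invariant holds between rounds.

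> **(I)** The plan is nonnegative, has row sums $C_t$, vanishes at closed schools, and equals the actual totals for served types. It satisfies $\mathbf q+\Delta$, and it meets every frozen quota with equality.

**The Market Step.** A cell $(t,s)$ is *active* if $t$ is active and $s$ is open for $t$. A price vector $p$ has one entry for each active cell, and $p\cdot y$ is summed over these cells. An active student $i$ of type $t$ draws a budget $\beta$ uniformly from $[0,1]$ and takes her favorite open school $s$ with
$$p_{t,s}-\min_c p_{t,c}\le\beta .$$
Let $d_i(p)$ be the resulting lottery, and let $D_{t,s}(p)=\sum_{i:t_i=t}d_{i,s}(p)$. Adding a constant to all prices of a type does not change demand.

We next describe supply. For $r\in\mathcal R$, let $I_r=[\underline q_r+\Delta_r,\bar q_r+\Delta_r]$, reduced to the frozen endpoint if $r$ is frozen. Let $\mathcal S$ be a separate set containing a **sign constraint** $(\{t\},s)$ for each waiting type $t$ and each $s\in M$. Its interval is $[0,\infty)$ if $s$ is open for $t$, and $\{0\}$ otherwise. Let $G$ be the space of matrices $g\in\mathbb R^{T\times M}$ that have zero row sums, vanish on served types, and vanish at the closed schools of active types. Put
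$$Y=\{y\in\hat y+G:\ y(r)\in I_r\text{ for all }r\in\mathcal R\cup\mathcal S\}.$$
By (I), $\hat y\in Y$. Points of $Y$ may be negative in active cells.

A **loan** is a triple $e=(t,a,b)$, where $(t,a)$ and $(t,b)$ are distinct active cells. It lets up to $5\kappa$ students of type $t$ attend $a$ while being counted at $b$. Let $E$ be the set of loans, and let $\chi_e$ equal $-1$ at $(t,a)$, $+1$ at $(t,b)$, and $0$ elsewhere.

**Definition 2.** An **equilibrium** consists of prices $p$, a point $y\in Y$, loan amounts $z\in[0,5\kappa]^E$, and multipliers $\alpha\in\mathbb R^{\mathcal R\cup\mathcal S}$ such that:

- **(E1)** For $e=(t,a,b)$, $z_e=5\kappa$ if $p_{t,a}>p_{t,b}$, and $z_e=0$ if $p_{t,a}<p_{t,b}$.
- **(E2)** $\alpha_r>0$ only if $y(r)=\max I_r$, and $\alpha_r<0$ only if $y(r)=\min I_r$.
- **(E3)** $p\cdot g=\sum_r\alpha_r\,g(r)$ for all $g\in G$.

Its **residual** at a profile is $D(p)+\sum_ez_e\chi_e-y$, restricted to active cells. Its **error** is the $\ell_1$-norm of the residual.

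Only the residual depends on the reports of the active students. It has zero row sums. The next lemma is proved in the Appendix.

**Lemma 1.** *If (I) holds, an equilibrium with error at most $2$ can be computed in polynomial time, by a deterministic procedure that uses only the multiset of reports of each active type.*

For each active student $i$, we replace her report by the fixed ranking $1\succ\dots\succ m\succ\phi$ and compute an equilibrium $(p^i,y^i,z^i,\alpha^i)$ by Lemma 1. She receives $x_i=d_i(p^i)$, evaluated at her actual report. We also compute an equilibrium $(p^0,y^0,z^0,\alpha^0)$ with no report replaced.

**The Commitment Step.** This step keeps later tiers from leaving slack that the current tier would want. Let $\bar\alpha$ be the sum of $\alpha^i$ over the active students.

1. For each waiting type, keep open only those open schools whose sign constraint has the largest value of $\bar\alpha$.
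2. Form the new plan $\hat y$ from $y^0$. Replace the active rows by the actual totals $X$. In each waiting row, move the mass at newly closed schools to the first school that remains open.
3. Freeze each unfrozen $r\in\mathcal R$ with $\bar\alpha_r>0$ at its upper quota, and each with $\bar\alpha_r<0$ at its lower quota. Reset its shift so that $\hat y$ meets that quota with equality. For every other $r\in\mathcal R$, add $\hat y(r)-y^0(r)$ to $\Delta_r$.

> **Algorithm 1: Leave-One-Out Markets with Seat Loans**
>
> 1. Without using the reports, find totals $X^*$ that are feasible for $\mathbf q$ and attain OPT.
> 2. Obtain $\hat y$ from $X^*$ by moving a total of $\min(n-\mathrm{OPT},\delta_0)$ units, within rows, from $\phi$ to school 1. Set $\Delta_r=\hat y(r)-X^*(r)$ for all $r\in\mathcal R$.
> 3. Open all schools for all types, except that $\phi$ is closed if $n-\mathrm{OPT}\le\delta_0$. Freeze nothing.
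> 4. For each tier in order, perform the Market Step and then the Commitment Step.
> 5. Output $x$ and $\Delta$.

### 3.1. A simple example

The following Market Step, with unshifted quotas and without $r_\phi$, shows what loans do. There is one type, and schools $a$ and $b$ each have capacity $q$. Of $n=4q+20$ students, $n_a$ rank $a$ first and $n_b$ rank $b$ first.

Without loans, the market-clearing price of $a$ exceeds that of $b$ when $n_a>n_b$, and falls below it when $n_a<n_b$. Two changed reports can therefore reverse the order.

With loans, the prices $p_a=p_b=1/2$ and $p_\phi=0$ clear the market whenever $|n_a-n_b|\le20$. Demand for $a$ is then $q+5+(n_a-n_b)/4$. Each school borrows five seats from $\phi$, and a loan between $a$ and $b$ covers the remaining imbalance. When $n_a-n_b>20$, this loan is exhausted and $p_a$ rises to $1-(q+10)/n_a$. The two strict orders are now separated by a band of ties, at a cost of at most ten seats per school, whatever the value of $q$.

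### 3.2. Analysis of Algorithm 1

Until Lemma 5 we fix a round at whose start (I) holds. We begin with a substitutes property of demand.

**Claim 1.** *Let $p,p'$ be prices for the type of student $i$, and let $\pi=p'-p$. If $S$ is a set of open schools with $\pi_a\ge\pi_b$ for all $a\in S$ and all open $b\notin S$, then $d_i(p')(S)\le d_i(p)(S)$.*

*Proof.* We may assume that $S$ and its complement are nonempty, and that $\min p=\min p'=0$. Choose $\theta$ with $\pi\ge\theta$ on $S$ and $\pi\le\theta$ off $S$.

Suppose $\theta\ge0$. With a budget $\beta<\theta$, nothing in $S$ is affordable at $p'$. For $\beta\ge\theta$, passing from prices $p'$ and budget $\beta$ to prices $p$ and budget $\beta-\theta$ can only add members of $S$ to the affordable set, and can only remove nonmembers. So if she chooses from $S$ in the first situation, she does so in the second. Integrating over $\beta$ proves the claim.

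If $\theta<0$, apply this argument to the complement of $S$, with $p$ and $p'$ exchanged. ∎

To compare equilibria, let $\mathcal L$ be the linear space of vectors $(f,v,\zeta,u)\in\mathbb R^E\times\mathbb R^E\times\mathbb R^E\times\mathbb R^{\mathcal R\cup\mathcal S}$ for which some $g\in G$ satisfies
$$g=\sum_e(f_e+v_e+\zeta_e)\chi_e\ \text{ on active cells},\qquad u_r=g(r)\ \text{ for all }r. \tag{1}$$
Because of the sign constraints, the vector determines $g$.

A nonzero vector of $\mathcal L$ is **elementary** if its support is minimal. Any vector of $\mathcal L$ supported within the support of an elementary vector is a multiple of it. We use a theorem of Rockafellar (1969): *every vector of a linear subspace is a sum of elementary vectors of that subspace that conform to it*. Conforming means that each nonzero entry of a summand has the same strict sign as the corresponding entry of the sum.

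**Lemma 2.** *In an elementary vector of $\mathcal L$, the ratio of any two nonzero entries is at most $\kappa$ in absolute value.*

*Proof.* Suppose the constraints are laminar. Viewed as sets of cells, the members of $\mathcal R\cup\mathcal S$ then form a laminar family. Arrange them by inclusion in a tree with an extra root, stacking equal sets so that the sign constraints are leaves. Give each $r$ an edge to its parent, carrying $u_r$. Attach each active cell to the lowest node containing it. For each $e=(t,a,b)$, add three edges from the node of $(t,a)$ to the node of $(t,b)$, carrying $f_e$, $v_e$ and $\zeta_e$. Finally, merge the sign-constraint leaves of each waiting type into one node.

Membership in $\mathcal L$ is exactly flow conservation in this graph. Elementary circulations are supported on cycles, so their nonzero entries have equal absolute values.

Now suppose that there is a single active type $t$. Fix an elementary vector and its matrix $g$. Form a multigraph on the schools with one edge for each nonzero entry of $f$, $v$ and $\zeta$. If it contains a cycle, the unit circulation on that cycle, with $u=0$, lies in $\mathcal L$. Our vector is then a multiple of it, and we are done.

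Otherwise the multigraph is a forest. The vectors of $\mathcal L$ supported within our vector's support correspond bijectively to the matrices $g'\in G$ such that row $t$ sums to zero on each component of the forest, and $g'(r)=0$ whenever $u_r=0$. This is a homogeneous system with $0/1$ coefficients, and its only solutions are the multiples of $g$.

Let $g$ have $k$ nonzero columns. Rescaling these columns separately preserves every equation that involves only one school. The other equations are the row sums of at most $|T|-1$ waiting types, and one equation for each component that has an edge. (The row sum of $t$ follows from the component equations.) Each such component has two leaves, at which row $t$ of $g$ is nonzero, so there are at most $k/2$ of them. The admissible rescalings form a one-dimensional space. Hence $k-(|T|-1)-k/2\le1$, that is, $k\le2|T|$.

Restricted to these columns, the system has at most $2|T|^2$ unknowns. By Cramer's rule and Hadamard's inequality, $g$ can be scaled to an integer matrix with entries at most $(2|T|^2)^{|T|^2}$ in absolute value. Up to sign, each entry of the elementary vector is a sum of at most $2|T|$ nonzero entries of $g$. It is therefore an integer of absolute value at most $(2|T|)^{3|T|^2}$. ∎

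Replacing one report changes $D(p)$ by at most $2$ in $\ell_1$-norm. So every equilibrium computed in the round has error at most $4$ at the actual profile, and the next lemma applies to any two of them. From now on, $D$ refers to the actual profile.

**Lemma 3.** *Let $(p,y,z,\alpha)$ and $(p',y',z',\alpha')$ be equilibria with error at most $4$. Then:*

*(i) $|D_{t,s}(p')-D_{t,s}(p)|\le4\kappa$ for every active cell;*

*(ii) if $p_{t,a}>p_{t,b}$, then $p'_{t,a}\ge p'_{t,b}$;*

*(iii) if $\alpha_r\ne0$, then $|y'(r)-y(r)|\le4\kappa$.*

*Proof.* Put $\pi=p'-p$, $\eta=\alpha'-\alpha$, $\zeta=z'-z$, $\xi=D(p')-D(p)$ and $u_r=y'(r)-y(r)$. For $e=(t,a,b)$, put $\gamma_e=\pi_{t,a}-\pi_{t,b}=-\pi\cdot\chi_e$.

For each active type $t$, list its open schools $s_1,s_2,\dots$ in nonincreasing order of $\pi_{t,s}$. For $e=(t,s_j,s_{j+1})$, let $f_e=-\xi_t(\{s_1,\dots,s_j\})$, and let $f$ vanish on all other loans. Then $\sum_ef_e\chi_e=\xi$, and $f\ge0$ by Claim 1.

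Let $\rho,\rho'$ be the two residuals. Since $\rho-\rho'$ has zero row sums and $\ell_1$-norm at most $8$, we can write $\rho-\rho'=\sum_ev_e\chi_e$ with $v\ge0$ and $\|v\|_1\le4$. Now (1) holds with $g=y'-y$, so $(f,v,\zeta,u)\in\mathcal L$. By the construction of $f$, by (E1) and by (E2), respectively,
$$\gamma_ef_e\ge0,\qquad\gamma_e\zeta_e\ge0,\qquad\eta_ru_r\ge0. \tag{2}$$

Decompose $(f,v,\zeta,u)$ into conforming elementary vectors. Each summand $(\tilde f,\tilde v,\tilde\zeta,\tilde u)$ inherits (2). If $\tilde v=0$, subtracting the two versions of (E3) at the summand's matrix gives
$$\sum_r\eta_r\tilde u_r+\sum_e\gamma_e\tilde f_e+\sum_e\gamma_e\tilde\zeta_e=0,$$
so every term is zero. If $\tilde v\ne0$, every entry of the summand is at most $\kappa\|\tilde v\|_1$ in absolute value, by Lemma 2. By conformity, the norms $\|\tilde v\|_1$ add up to $\|v\|_1\le4$. Therefore
$$f_e,\ |\zeta_e|\le4\kappa\ \text{ if }\gamma_e\neq0,\qquad |u_r|\le4\kappa\ \text{ if }\eta_r\ne0. \tag{3}$$

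For (i), let $S_>$ and $S_\ge$ be the sets of open schools $c$ with $\pi_{t,c}>\pi_{t,s}$ and $\pi_{t,c}\ge\pi_{t,s}$. Each of $-\xi_t(S_>)$ and $-\xi_t(S_\ge)$ is zero or equals some $f_e$ with $\gamma_e>0$, so each is at most $4\kappa$. Claim 1 gives $\xi_t(S_>\cup\{s\})\le0$ and $\xi_t(S_\ge\setminus\{s\})\le0$. Subtracting, we get $-4\kappa\le\xi_{t,s}\le4\kappa$.

For (ii), a strict reversal on $e=(t,a,b)$ would give $\gamma_e\ne0$ and, by (E1), $|\zeta_e|=5\kappa$. This contradicts (3).

For (iii), use (3) if $\eta_r\ne0$. Otherwise $\alpha'_r=\alpha_r\ne0$, and (E2) gives $y'(r)=y(r)$. ∎

Lemma 3(i) compares situations in which all students face the same prices. In the mechanism each student faces her own, so the discrepancies could in principle add up over $n$ students. The next lemma rules this out.

**Lemma 4.** *For each active cell $(t,s)$ there are prices $p^-,p^+$ for type $t$ such that $D_{t,s}(p^+)-D_{t,s}(p^-)\le4\kappa m$ and*
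$$d_{i,s}(p^-)\le d_{i,s}(p^j)\le d_{i,s}(p^+)$$
*for every student $i$ of type $t$ and every $p^j$ computed in the round, including $p^0$. Consequently, $|X_{t,s}-y^0_{t,s}|\le10\kappa m$.*

*Proof.* Add a constant to the type-$t$ prices in each $p^j$ so that $s$ has price zero. Let $p^+$ and $p^-$ be their coordinatewise maximum and minimum. By Claim 1, raising the prices of other schools cannot lower the demand for a school. This gives the displayed inequalities.

For an open school $c\ne s$, choose $j$ and $j'$ that attain the maximum and the minimum in coordinate $c$. The same property gives $D_{t,c}(p^+)\ge D_{t,c}(p^j)$ and $D_{t,c}(p^-)\le D_{t,c}(p^{j'})$. By Lemma 3(i), $D_{t,c}(p^-)-D_{t,c}(p^+)\le4\kappa$. Total demand is always $C_t$, so
$$D_{t,s}(p^+)-D_{t,s}(p^-)=\sum_{c\ne s}\big(D_{t,c}(p^-)-D_{t,c}(p^+)\big)\le4\kappa m .$$

Both $X_{t,s}$ and $D_{t,s}(p^0)$ lie between $D_{t,s}(p^-)$ and $D_{t,s}(p^+)$. Net loans at the cell are at most $5\kappa m$ in absolute value, and each entry of the residual of $p^0$ is at most $1$ in absolute value. Hence $|X_{t,s}-y^0_{t,s}|\le4\kappa m+5\kappa m+1\le 10\kappa m$. ∎

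**Lemma 5.** *Invariant (I) holds throughout. Over all rounds, each $\Delta_r$ changes by at most $\delta_0$.*

*Proof.* The invariant holds initially. Since $y^0\in Y$, the Commitment Step restores it by construction.

Suppose $s$ is newly closed for a waiting type $t$. By (E2), the sign constraints of open schools have nonpositive multipliers. The summed multiplier at $s$ is not the largest, so it is negative, and hence it is negative in some $\alpha^i$. Then $y^i_{t,s}=0$, and Lemma 3(iii) gives $y^0_{t,s}\le4\kappa$.

Consider the largest absolute entry in row $t$ of the difference between the new plan and $y^0$, and add it up over all rounds. At most $m$ schools are ever closed for $t$, so the rounds in which $t$ waits contribute at most $4\kappa m$. By Lemma 4, its own round contributes at most $10\kappa m$. Later rounds contribute nothing. The quantities $|\hat y(r)-y^0(r)|$ therefore add up to at most $14\kappa m|T|$.

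These quantities bound the changes in $\Delta_r$, except in the round in which $r$ is frozen. In that round some $\alpha^i_r$ has the sign of $\bar\alpha_r$, so $y^i$ meets the relevant quota with equality. The change in $\Delta_r$ is then $\hat y(r)-y^i(r)$, which is within $4\kappa$ of $\hat y(r)-y^0(r)$ by Lemma 3(iii). The total change is at most $14\kappa m|T|+4\kappa\le\delta_0$. ∎

**Theorem 1.** *Let $\kappa=1$ for laminar constraints and $\kappa=(2|T|)^{3|T|^2}$ otherwise. Algorithm 1 is strategyproof and anonymous, and it runs in polynomial time. At every profile, its output satisfies the following.*

*(i) $\|\Delta\|_\infty\le40\kappa m|T|$.*

*(ii) $x$ is ordinally efficient for $\mathbf q+\Delta$.*

*(iii) $x$ is allocative efficient.*

*(iv) The envy of the students of each type adds up to at most $4\kappa m^2$.*

*(v) $x$ is a lottery over allocations, each of which places at least $\lfloor\mathrm{OPT}\rfloor$ students and is Pareto efficient for quotas within $|T|$ of $\mathbf q+\Delta$.*

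*Proof.* The schools open to student $i$ and the prices $p^i$ do not depend on her report. For every budget, truth-telling gives her the best affordable school, so the mechanism is strategyproof. Permuting reports within a type permutes the equilibria $(p^i,y^i,z^i,\alpha^i)$ and leaves $y^0$, $\bar\alpha$ and $X$ unchanged, so the mechanism is anonymous. It calls Lemma 1 at most $n+|T|$ times, and the Appendix bounds the size of the numbers involved.

**(i) and (iii).** Initially $\|\Delta\|_\infty\le\delta_0$, so (i) follows from Lemma 5. The final plan is $X$, so $X$ satisfies $\mathbf q+\Delta$ and meets every frozen quota with equality. If $\phi$ was closed at the start, everyone is placed. Otherwise $\Delta_{r_\phi}$ starts at $-\delta_0$ and is at most $0$ at the end, which gives $X(r_\phi)\le n-\mathrm{OPT}$.

**(ii).** Let $x'$ be feasible for the final quotas, with $x'_i$ dominating $x_i$ for every $i$. Let $X'$ be its totals, and put $g=X'-X$. Since $\phi$ is ranked last, $g(r_\phi)\le0$. We show by induction that the following holds between rounds:

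> $(*)$ $x'_i=x_i$ for all served students, $X'$ vanishes at closed schools, and $g(r)=0$ for all frozen $r$.

Initially, $(*)$ follows from $g(r_\phi)\le0$. After the last round it says that $x'=x$, as required.

Assume $(*)$ at the start of a round. Then $g\in G$, because $X$ also vanishes at closed schools. Let $\bar p$ be the sum of $p^i$ over the active students. Summing (E3) gives
$$\bar p\cdot g=\sum_{r\in\mathcal R\cup\mathcal S}\bar\alpha_r\,g(r). \tag{4}$$

Consider the left side. Suppose an active student $i$ of type $t$ holds $b$ under $x$ and prefers an open school $a$. At some budget she could afford $b$ but not $a$, so $p^i_{t,a}>p^i_{t,b}$. By Lemma 3(ii), no other student sees the opposite order, and hence $\bar p_{t,a}>\bar p_{t,b}$. By dominance, $x_i$ and $x'_i$ can be coupled so that the school drawn from $x'_i$ is always weakly better. It follows that $\bar p\cdot g\ge0$, with equality only if $x'_i=x_i$ for every active student.

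The right side of (4) has three kinds of terms.

- Constraints that are already frozen, and sign constraints of closed schools, contribute zero.
- Any other $r\in\mathcal R$ with $\bar\alpha_r\ne0$ is frozen in this round, on the side given by the sign of $\bar\alpha_r$. Since $X$ meets the final quota on that side with equality and $X'$ respects it, $\bar\alpha_rg(r)\le0$. For $r_\phi$, the same inequality follows from $\bar\alpha_{r_\phi}\ge0$ and $g(r_\phi)\le0$.
- For a waiting type, both $X$ and $X'$ distribute mass $C_t$ over the open schools, and $X$ uses only those with the largest summed multiplier. The sign constraints of these schools therefore contribute at most zero in total. They contribute exactly zero only if $X'$ also avoids the schools closed in this round.

So both sides of (4) vanish, and the conditions for equality give $(*)$ at the end of the round.

**(iv).** Let $i$ and $j$ have type $t$, and let $S$ be a top set of $i$. Whenever $j$ chooses from $S$, student $i$ would do so from the same affordable set. Hence
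$$x_j(S)-x_i(S)\le d_i(p^j)(S)-d_i(p^i)(S)\le\tfrac12\sum_s\big(d_{i,s}(p^{+,s})-d_{i,s}(p^{-,s})\big),$$
where $p^{\pm,s}$ are the prices of Lemma 4 for the cell $(t,s)$. The last expression depends on neither $j$ nor $S$. Its sum over $i$ is at most $\frac12(m+1)\cdot4\kappa m\le4\kappa m^2$.

**(v).** Budish et al. (2013, Theorem 1) prove the following. Given two laminar families of sets of entries, any matrix is a convex combination of integer matrices in which the sum over each of these sets is rounded up or down. As the first family, take the single entries and the students' rows. As the second, take the sets of entries belonging to each cell, together with the column of $\phi$.

Each resulting allocation places at least $\lfloor\mathrm{OPT}\rfloor$ students, and its totals $\tilde X$ satisfy $|\tilde X(r)-X(r)|\le|T|$. Add $\tilde X(r)-X(r)$ to each $\Delta_r$. The allocation is then feasible, meets every frozen quota with equality, and gives each student a school that she holds under $x$. The proof of (ii) uses nothing else about $x$, so it applies to the allocation. ∎

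**Remarks:**

1. In a classical problem the mechanism is $40m$-efficient, and the adjustments can be made one-sided. Running it with every capacity raised by $40m$ only ever adds seats. If every school has at least $40m$ seats, running it with every capacity lowered by $40m$ never exceeds a true capacity. In either case, at most $80m$ seats per school are added or withheld.
2. Students with the same type and report have the same envy. If there are $k$ of them, each has envy at most $4\kappa m^2/k$. In a sequence of replica economies, every student's envy is therefore $O(1/n)$.

## 4. An Impossibility Result

We now show that the dependence on $m$ cannot be improved. The proof follows the availability of one school, $c$, along a chain of profiles. Near-feasibility forces it to pass the availabilities of $k$ much larger schools. Strategyproofness and efficiency let it pass at most one of them at each step, and the chain is too short.

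**Theorem 2.** *For every $m\ge48$ there is a classical problem with $m$ regular schools and $O(m^5)$ students in which no strategyproof mechanism that treats equals equally is $\delta$-efficient for any $\delta\le m/16-3$.*

*Proof.* Let $k$ be the largest multiple of $8$ with $k+4\le m$. Suppose that such a mechanism exists, so that $\delta\le k/16-2$. Put $J=12k^2$ and $\varepsilon=3k/J=1/(4k)$.

**The problem.** The schools $b,b',c,a_1,\dots,a_k,o$ have capacities
$$q_b=q_{b'}=\frac J2,\qquad q_c=\frac J4+\frac{7k}8,\qquad q_{a_\ell}=\frac{3J^2}4+8k\ell,\qquad q_o=2n .$$
Any remaining schools have arbitrary capacities. We specify a ranking by its initial segment, with the unlisted schools following in a fixed order. There are three kinds of *groups*:

- $J-1$ students report $(b,c,o)$;
- $J$ students report $(b',o)$;
- for each $\ell$, $J^2$ students report $(a_\ell,o)$.

There are also $2k+2$ *free* students. We consider only profiles in which the groups report as above.

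Call the expected number of students at a school its *load*. By $\delta$-efficiency, the following hold at every profile.

- **(P1)** The load of each school $s$ is at most $q_s+\delta$.
- **(P2)** If a student prefers $s$ to a school that she holds, the load of $s$ is at least $q_s-\delta$.
- **(P3)** If a student holds $s$ and prefers $s'$, then no student holds $s'$ and prefers $s$.

By (P2), nobody holds a school that she ranks below $o$.

Fix a free student $i$ and the reports of all the others. By strategyproofness, all reports that have $S$ as a top set give her the same probability of $S$, and no report gives more. Denote this probability by $F_i(S)$, omitting set braces. It is nondecreasing in $S$.

**Step 1: coarse estimates.** By (P1) and equal treatment, the members of every group hold $o$. So the loads of $b,b',c,a_1,\dots,a_k$ are within $\delta$ of their capacities. Only one group holds each of these schools, and the free students contribute at most $2k+2$ in total. Hence a member of the corresponding group receives

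- $b$, or $b'$, with probability within $\varepsilon$ of $1/2$;
- a school in $\{b,c\}$ with probability within $\varepsilon$ of $3/4$;
- $a_\ell$ with probability within $3k/J^2$ of $3/4+8k\ell/J^2$.

The second estimate, which is the tightest, uses $7k/8+2\delta+(2k+2)+1\le3k$.

A free student who copies a group's report receives that group's lottery. Therefore, whatever the other free students report,
$$|F_i(b)-\tfrac12|\le\varepsilon,\qquad|F_i(b')-\tfrac12|\le\varepsilon,\qquad|F_i(b,c)-\tfrac34|\le\varepsilon, \tag{5}$$
$$\tfrac34<F_i(a_1)<\dots<F_i(a_k)<\tfrac34+\tfrac1J . \tag{6}$$

The first group always holds $c$ and prefers $b$. By (P3), a student who reports $(c,b)$ cannot hold $b$. Thus
$$F_i(c)=F_i(b,c). \tag{7}$$

From now on, $k+1$ of the free students are *witnesses* with fixed reports: one reports $(b',c,o)$, and for each $\ell$ one reports $(b,a_\ell,o)$. By (5)–(7), each witness always holds her second choice. Arguing as for (7), every other free student has
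$$F_i(b',c)=F_i(c),\qquad F_i(b,a_\ell)=F_i(a_\ell). \tag{8}$$

Number the remaining free students $0,1,\dots,k$, and consider the reports
$$A_\ell=(b',c,a_\ell,o),\qquad B_\ell=(b,a_\ell,c,o).$$
Let $F^\ell$ be the function $F_\ell$ of student $\ell$ when each $j<\ell$ reports $A_{j+1}$ and each $j>\ell$ reports $B_j$.

**Step 2: the two ends of the chain.** To estimate $F^0(c)$, let student $0$ report $(b,c,o)$, so that $J$ students have this report. By (7), they contribute $JF^0(c)$ to the combined load of $b$ and $c$. Another $2k$ students rank $b$ first. By (5) and (P1),
$$JF^0(c)+2k\big(\tfrac12-\varepsilon\big)\le\tfrac{3J}4+\tfrac{7k}8+2\delta .$$
So $J\big(F^0(c)-\frac34\big)\le2\delta-\frac k8+\frac12<0$, and (6) gives
$$F^0(c)<F^0(a_1). \tag{9}$$

To estimate $F^k(c)$, let student $k$ report $(b,c,o)$. Of the witnesses, $k$ contribute at most $\frac12+\varepsilon$ each to the combined load, and the remaining one contributes at most $1$. Each student $j<k$ holds none of $b$. She receives $c$ with probability $F_j(b',c)-F_j(b')$, evaluated at this profile, which is at most $\frac14+2\varepsilon$ by (5), (7) and (8). By (P2),
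$$JF^k(c)+k\big(\tfrac34+3\varepsilon\big)+1\ge\tfrac{3J}4+\tfrac{7k}8-2\delta .$$
So $J\big(F^k(c)-\frac34\big)\ge\frac k8-2\delta-\frac74>1$, and (6) gives
$$F^k(c)>F^k(a_k). \tag{10}$$

**Step 3: one link of the chain.** We claim that for $1\le\ell\le k$,
$$F^{\ell-1}(c)<F^{\ell-1}(a_\ell)\quad\Longrightarrow\quad F^\ell(c)\le F^\ell(a_\ell). \tag{11}$$
Consider the profile in which each $j<\ell$ reports $A_{j+1}$ and each $j\ge\ell$ reports $B_j$. At this profile, students $\ell-1$ and $\ell$ face $F^{\ell-1}$ and $F^\ell$, respectively. Student $\ell-1$ reports $A_\ell$, so by (8) she receives $a_\ell$ with probability
$$F^{\ell-1}(b',c,a_\ell)-F^{\ell-1}(b',c)\ge F^{\ell-1}(a_\ell)-F^{\ell-1}(c)>0 .$$
She prefers $c$ to $a_\ell$, whereas student $\ell$ prefers $a_\ell$ to $c$. By (P3), student $\ell$ does not hold $c$. Using (8) again,
$$F^\ell(c)\le F^\ell(b,a_\ell,c)=F^\ell(b,a_\ell)=F^\ell(a_\ell),$$
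which proves (11).

By (6), the conclusion of (11) for $\ell$ implies its hypothesis for $\ell+1$. Starting from (9), we obtain $F^k(c)\le F^k(a_k)$. This contradicts (10). ∎

The proof is unaffected by adding students who rank $o$ first, so the bound persists for every larger $n$.

## 5. Conclusion

The conflict between strategyproofness, ordinal efficiency and equal treatment can be resolved at an additive cost that does not grow with the number of students. For ordinary capacities, and for arbitrary distributional constraints on a fixed number of types, the worst-case cost is $\Theta(m)$ seats per quota. We leave open whether, for non-laminar constraints, the cost can be made polynomial in the number of types, and whether a bound polynomial in $m$ can be achieved without serving the types in order.

## Appendix. Computing an Equilibrium

*Proof of Lemma 1.* Let $W$ be the polyhedron of vectors $y-\sum_ez_e\chi_e$, restricted to active cells, with $y\in Y$ and $z\in[0,5\kappa]^E$. It is nonempty by (I), and its points have row sums $C_t$.

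Say that $p$ *supports* $w\in W$ if $w$ maximizes $p\cdot w$ over $W$. In that case, any representation $(y,z)$ of $w$ satisfies (E1), and $y$ maximizes $p\cdot y$ over $Y$. Linear programming duality then yields $\alpha$ satisfying (E2) and (E3). It therefore suffices to find $p$ that supports some $w$ with $\|D(p)-w\|_1\le2$. We use a regularized forward–backward iteration.

We need two properties of demand. First, the construction of $f$ in Lemma 3 works for arbitrary prices and gives
$$(p'-p)\cdot\big(D(p')-D(p)\big)=-\sum_e\gamma_ef_e\le0 .$$
Second, write $\tilde p_{t,s}=\min(1,\,p_{t,s}-\min_cp_{t,c})$. For a student $i$ of type $t$,
$$d_{i,s}(p)=\Big(\min_{c\succ_is}\tilde p_{t,c}-\tilde p_{t,s}\Big)_+,$$
where $c$ ranges over open schools and an empty minimum equals $1$. With $K=|T|(m+1)$, it follows that $\|D(p')-D(p)\|_1\le4nK\|p'-p\|_2$.

Put $\mu=1/(nK)$, $L=5nK$ and $\sigma=\mu/L^2$, and let $\Pi$ be the Euclidean projection onto $W$. Define
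$$h(p)=p+\sigma\big(D(p)-\mu p\big),\qquad w(p)=\Pi\big(h(p)/\sigma\big),\qquad\Phi(p)=h(p)-\sigma w(p).$$
By the defining property of a projection, $\Phi(p)$ supports $w(p)$ for every $p$. The two properties of demand give
$$\|h(p')-h(p)\|_2^2\le(1-2\sigma\mu+\sigma^2L^2)\|p'-p\|_2^2=(1-\mu^2/L^2)\|p'-p\|_2^2 .$$
Since $\mathrm{Id}-\Pi$ is nonexpansive, $\Phi$ is a contraction with the same factor.

Let $p^*$ be the fixed point of $\Phi$. It supports $w^*=w(p^*)=D(p^*)-\mu p^*$, and comparing row sums shows that $p^*$ has zero row sums. For each active type $t$, let $\lambda_t$ be its lowest price and $\omega_t$ the difference between its highest and lowest prices. Consider the point of $W$ given by $\hat y$ and, for each type with $\omega_t>0$, a full loan $(t,a,b)$ with $a$ most expensive and $b$ cheapest. Since $\hat y\ge0$, comparing this point with $w^*$ gives
$$\sum_t(C_t\lambda_t+5\kappa\omega_t)\le p^*\cdot w^*\le p^*\cdot D(p^*)\le\sum_tC_t(\lambda_t+1).$$
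Hence $\omega_t\le n$ for all $t$. It follows that $\|p^*\|_\infty\le n$ and $\|\mu p^*\|_1\le1$.

For any $p$,
$$D(\Phi(p))-w(p)=D(\Phi(p))-D(p)+\mu p+\big(\Phi(p)-p\big)/\sigma .$$
The right side equals $\mu p^*$ at $p^*$, and its Lipschitz constant is polynomial in $nK$. So $\Phi(p)$ and $w(p)$ have the required properties once $p$ is within an inverse-polynomial distance of $p^*$. Starting from $0$, a fixed polynomial number of iterations of $\Phi$ achieves this, even when each iterate is rounded to $O(\log nK)$ binary places.

Each projection is a convex quadratic program, which can be solved exactly in polynomial time (Kozlov et al. 1980). The reports enter only through the function $D$, which depends only on their multiset within each type. ∎

All the linear and quadratic programs above have fixed matrices with small integer entries. The results of earlier rounds enter only through right-hand sides and linear terms. If basic solutions of the optimality conditions are used, each round therefore adds only polynomially many bits to a common denominator of the plan and the shifts. Hence the numbers in Algorithm 1 have polynomial size.
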